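\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Fourth-order one-phase problems]{Regularity of minimizers and free boundaries in fourth-order one-phase problems with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in every dimension $d$, that minimizers of
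$$
\F(v;\Omega)=\int_\Omega \varphi(x,|\Delta v|)+\lambda\chi_{\{v>0\}}\dx
$$
among nonnegative functions are locally $C^{1,1}$. The free boundary has locally finite $\mathcal H^{d-1}$ measure and is smooth near every point where the zero set has positive upper density. At its other points the blow-up is a unique quadratic form. For $\varphi(x,t)=t^2$ this settles the regularity of the one-phase minimizers of Dipierro, Karakhanyan and Valdinoci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

This paper develops a regularity theory for the fourth-order Alt--Caffarelli functional
\begin{equation}\label{model}
\int_\Omega |\Delta u|^2+\chi_{\{u>0\}}\dx\,,\qquad u\geq0\,,
\end{equation}
and for its variants with generalized Orlicz growth. In the plane, \eqref{model} describes a thin plate glued to a flat substrate which it cannot penetrate. The first term is the linearized bending energy, the second is the cost of detachment, and the free boundary is the edge of the detached region.

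For the second-order functional, Alt and Caffarelli \cite{AC} proved that minimizers are Lipschitz and that the free boundary is smooth outside a negligible set. Conical singularities do occur in dimension seven \cite{DJ}. The Lipschitz estimate has been extended to Orlicz growth \cite{MW}, to almost-minimizers of weakly coupled $p$-Laplace systems \cite{BFS}, and, by Leone, Scilla, Solombrino and Verde \cite{LSSV}, to almost-minimizers with generalized Orlicz growth.

In second-order problems with nonnegative data the sign of a minimizer comes for free, by truncation. At fourth order truncation is not allowed, and three different problems arise.

In the first, one minimizes \eqref{model} with no sign constraint. This problem was introduced by Dipierro, Karakhanyan and Valdinoci \cite{DKV}. Its minimizers typically cross the level zero transversally, as M\"uller \cite{Mu} proved in the plane for positive Navier data.

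In the second, there is no constraint and $\chi_{\{u>0\}}$ is replaced by $\chi_{\{u\neq0\}}$; see Grunau and M\"uller \cite{GM24,GM26}. For this two-sided problem Lamboley and Nahon \cite{LN} gave a fine description of planar free boundaries. De Philippis, Hirsch and Nahon \cite{DHN} recently proved $C^{1,1}$ regularity of its minimizers in all dimensions. The blow-up analysis for $d\geq3$, where no monotonicity formula is known, and the question of a critical dimension are raised in \cite{GM26}.

The third problem keeps the constraint $u\geq0$, and is the subject of this paper. Its solutions are the \emph{one-phase minimizers} of \cite{DKV}. Several basic results on them in that paper are conditional. The free boundary condition is derived for minimizers which are assumed to be continuous. The planar monotonicity formula is stated for minimizers which are assumed to be $C^{1,1}$ and to have a free boundary of zero Lebesgue measure. To our knowledge, the optimal regularity of one-phase minimizers and the regularity of their free boundary have remained open, even for $d=2$. The theorem of \cite{DHN} does not apply, since it compares $u$ with its biharmonic replacement, which may change sign.

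\medskip
\noindent\emph{Description of the results.} We settle both questions in every dimension. The last step of our $C^{1,1}$ estimate parallels the scheme of \cite{LSSV}, which builds on \cite{BFS}. There, a scale-invariant estimate in $\{u>0\}$ is combined with a growth estimate at free boundary points. The growth estimate comes from a blow-up in which the problem becomes autonomous and the strong minimum principle applies to the limit.

This scheme cannot be applied to \eqref{model} as it stands. The limits solve a fourth-order obstacle problem, and the function $|x|^2$ shows that they obey no strong minimum principle. Our main new step lowers the order of the problem. For \eqref{model} it says that
\begin{equation}\label{slogan}
(\Delta u-1)_+\quad\text{and}\quad(1-\Delta u)_+\chi_{\{u>0\}}\quad\text{are subharmonic in the whole of }\Omega.
\end{equation}
The proof then proceeds as follows:
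\begin{itemize}
\item \eqref{slogan} is obtained from competitors which solve second-order obstacle problems. They move Laplacian mass into and out of the zero set at the optimal density;
\item as a consequence $\Delta u$ is bounded, and the dyadic blow-up of \cite{LSSV} gives quadratic growth and $C^{1,1}$ regularity;
\item a second use of the strong minimum principle shows that $\Delta u$ stays away from zero in $\{u>0\}$ near the free boundary. Blow-ups then solve the classical obstacle problem with a constant right-hand side;
\item \eqref{slogan} controls the oscillation of $\Delta u$ well enough to pass from the blow-ups back to $u$, without a monotonicity formula for the fourth-order energy.
\end{itemize}
Property \eqref{slogan} is a counterpart of the subharmonicity of $\Delta u$ in the biharmonic obstacle problem \cite{Fr,CF}. The competitors are a form of partial balayage, for which see \cite{GS}.

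We now fix the setting. Let $\Omega\subset\R^d$, $d\geq2$, be open, let $\lambda>0$, and put
$$
\F(v;B):=\int_B\varphi(x,|\Delta v|)+\lambda\chi_{\{v>0\}}\dx\,.
$$
We assume that $\varphi(x,\cdot)\in C^1([0,\infty))$, that $\varphi(x,0)=0$, and that for some $L\geq1$ and $1<p\leq q$:
\begin{itemize}
\item[(H1)] $L^{-1}\leq\varphi_t(x,1)\leq L$, the map $t\mapsto t^{1-p}\varphi_t(x,t)$ is nondecreasing, and $t\mapsto t^{1-q}\varphi_t(x,t)$ is nonincreasing;
\item[(H2)] $\varphi\in C^\infty(\Omega\times(0,\infty))$, and $\varphi_t$ is locally H\"older continuous in $\Omega\times[0,\infty)$.
\end{itemize}
In the language of \cite{HO,LSSV}, (H1) consists of (A0), (inc)$_{p-1}$ and (dec)$_{q-1}$ for $\varphi_t$. Besides $t^2$, the examples include
$$
t^{p(x)}\qquad\text{and}\qquad t^p+\mu(x)t^q
$$
with smooth bounded coefficients, $\inf p(\cdot)>1$ and $\mu\geq0$. No bound on $q/p$ is needed. We denote by $\lambda^*(x)$ the positive solution of
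\begin{equation}\label{lambdastar}
\lambda^*\varphi_t(x,\lambda^*)-\varphi(x,\lambda^*)=\lambda\,.
\end{equation}
For \eqref{model}, $\lambda^*=1$.

\begin{definition}
A nonnegative $u\in W^{2,p}_\loc(\Omega)$ with $\varphi(\cdot,|\Delta u|)\in L^1_\loc(\Omega)$ is a \emph{one-phase minimizer} of $\F$ if
$$
\F(u;B)\leq\F(v;B)
$$
for every ball $B\Subset\Omega$ and every nonnegative $v\in W^{2,p}(B)$ with $\{u\neq v\}\Subset B$. Its \emph{free boundary} is $\Gamma:=\Omega\cap\partial\{u>0\}$.
\end{definition}

\begin{theorem}[Optimal regularity]\label{T1}
Assume {\rm(H1)} and {\rm(H2)}. Every one-phase minimizer of $\F$ belongs to $C^{1,1}_\loc(\Omega)$.
\end{theorem}

\begin{theorem}[Regularity of the free boundary]\label{T2}
Assume {\rm(H1)} and {\rm(H2)}, and let $u$ be a one-phase minimizer of $\F$. Then $\Gamma$ has locally finite $\mathcal H^{d-1}$ measure. For every $x_0\in\Gamma$, the functions $r^{-2}u(x_0+rx)$ converge in $C^1_\loc(\R^d)$ as $r\to0$, and exactly one of the following holds.
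\begin{enumerate}
\item[(i)] The limit is $\frac12\lambda^*(x_0)(x\cdot\nu)_+^2$ for a unit vector $\nu$. Near $x_0$ the set $\{u>0\}$ is a $C^\infty$ domain, $u$ is smooth up to $\Gamma$ in this domain, and the trace of $\Delta u$ on $\Gamma$ is $\lambda^*$.
\item[(ii)] The set $\{u=0\}$ has density zero at $x_0$, and the limit is $\frac12Ax\cdot x$ for a symmetric matrix $A\geq0$, $A\neq0$.
\end{enumerate}
For $0\leq k\leq d-1$, the points of type {\rm(ii)} with $\dim\ker A=k$ are contained in countably many $k$-dimensional Lipschitz graphs.
\end{theorem}

Both theorems are sharp; see Remark~\ref{sharp}. For autonomous $\varphi$, Theorem~\ref{T2} implies that every nonzero $2$-homogeneous one-phase minimizer in $\R^d$ is a half-space solution or a quadratic form. In contrast with the second-order problem, there is therefore no critical dimension in which new minimizing cones appear.

The theorems also apply to minimizers of the two-sided problem in any open set where they have one sign. We do not treat sign-changing minimizers or almost-minimizers.

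\medskip
\emph{Outline of the paper.} Section~\ref{sec:prel} collects properties of $\varphi$, known results on the obstacle problem and two technical lemmas. Section~\ref{sec:c11} contains the general form of \eqref{slogan}, Proposition~\ref{prop:sub}, and the proof of Theorem~\ref{T1}. Section~\ref{sec:fb} is devoted to Theorem~\ref{T2}. The construction behind our competitors is carried out in Appendix~\ref{sec:app}.

\section{Basic notation and preliminaries}\label{sec:prel}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $|E|$ for Lebesgue measure, and $s_+:=\max\{s,0\}$. The constants $c,C>0$ may change from line to line. We often use that $D^2v=0$ a.e.\ in $\{v=0\}$ when $v\in W^{2,p}$.

\subsection{The growth function}

From (H1) we get, for $t>0$,
\begin{equation}\label{growth}
\begin{gathered}
p\varphi\leq t\varphi_t\leq q\varphi\,,\qquad (p-1)\varphi_t\leq t\varphi_{tt}\leq(q-1)\varphi_t\,,\\
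L^{-1}\min\{t^{p-1},t^{q-1}\}\leq\varphi_t\leq L\max\{t^{p-1},t^{q-1}\}\,.
\end{gathered}
\end{equation}
Set $a(x,s):=\varphi_t(x,|s|)\operatorname{sgn}s$. Then $a(x,\cdot)$ is an increasing homeomorphism of $\R$, and we call its inverse $b(x,\cdot)$. The function $b$ is locally bounded, and it is smooth in $\Omega\times(0,\infty)$.

It is also locally H\"older continuous in $\Omega\times\R$. Indeed, for $s,s'$ in a bounded set, \eqref{growth} gives $|a(x,s)-a(x,s')|\geq c|s-s'|^m$ with $m=\max\{1,q-1\}$. Together with (H2), this yields
$$
|b(x,y)-b(x',y')|^m\leq C\big(|y-y'|+|x-x'|^\alpha\big)
$$
on compact sets, for some $\alpha>0$.

The function $t\varphi_t-\varphi$ has derivative $t\varphi_{tt}>0$, and lies between $(p-1)\varphi$ and $(q-1)\varphi$. Hence $\lambda^*$ is well defined, smooth, and bounded above and below by positive constants. The same is true of
$$
\sigma(x):=\varphi_t(x,\lambda^*(x))\,.
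$$
By convexity and \eqref{lambdastar},
\begin{equation}\label{tangent}
\varphi(x,|s|)+\lambda\geq\sigma(x)s\quad\text{for all }s\in\R,\qquad\text{with equality for }s=\lambda^*(x).
\end{equation}

Finally, let $B$ be a ball, $\varphi(\cdot,|w|)\in L^1(B)$ and $g\in L^\infty(B)$. By \eqref{growth} we have $\varphi_t(x,t+1)\leq C(\varphi(x,t)+1)$. So $a(\cdot,w)\in L^1(B)$, and dominated convergence gives
\begin{equation}\label{expansion}
\int_B\big|\varphi(x,|w+\tau g|)-\varphi(x,|w|)-\tau a(x,w)g\big|\dx=o(\tau)\qquad\text{as }\tau\to0.
\end{equation}

\subsection{The classical obstacle problem}

We use the following known results. Part (i) is due to Caffarelli \cite{C98}. For (ii), see \cite{C77} and, in this form, \cite{Bl,FGS}. Part (iii) is due to Kinderlehrer and Nirenberg \cite{KN}.

\begin{theorem}\label{obstacle}\leavevmode
\begin{enumerate}
\item[(i)] If $v\geq0$, $D^2v\in L^\infty(\R^d)$ and $\Delta v=\chi_{\{v>0\}}$ in $\R^d$, then $v$ is convex.
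\item[(ii)] Let $v\geq0$ solve $\Delta v=f\chi_{\{v>0\}}$ near $x_0\in\partial\{v>0\}$, with $f$ positive and H\"older continuous. Suppose that $\{v=0\}$ has positive upper density at $x_0$. Then $\{v>0\}$ is a $C^{1,\beta}$ domain near $x_0$, for some $\beta\in(0,1)$, and $r^{-2}v(x_0+rx)\to\frac12f(x_0)(x\cdot\nu)_+^2$ for a unit vector $\nu$.
\item[(iii)] Let $D$ be a $C^1$ domain near $x_0\in\partial D$. Suppose that, near $x_0$, we have $v\in C^2(\overline D)$, $\Delta v=f$ in $D$, and $v=|\nabla v|=0$ on $\partial D$. If $f(x_0)\neq0$ and $f\in C^{k,\beta}$, with $k\geq1$ and $\beta\in(0,1)$, then $\partial D$ is $C^{k+1,\beta}$ near $x_0$.
\end{enumerate}
\end{theorem}

\subsection{Some technical lemmas}

The first lemma provides our competitors. It is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:double}
Let $B$ be a ball, $0\leq k\in W^{2,p}(B)$ and $0\leq\zeta\in C_c^\infty(B)$. Let $g\in L^\infty(B)$ satisfy $g\geq\Delta\zeta$. Then there is $\psi\in W^{2,p}(B)$ such that $0\leq\psi\leq\min\{k,\zeta\}$ and
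$$
\Delta\psi=g\quad\text{a.e.\ in }\{0<\psi<k\},\qquad g\geq0\quad\text{a.e.\ in }\{\psi=0<k\}.
$$
\end{lemma}

\begin{lemma}\label{lem:sub}
Let $0\leq h\in L^1(B_R(x_0))$ satisfy $\Delta h\geq-H$ in the sense of distributions, for a constant $H\geq0$. Then $h\in L^\infty_\loc\cap W^{1,2}_\loc$. Moreover, with $s_h(r):=\esssup_{B_r(x_0)}h$, we have
\begin{equation}\label{weakharnack}
\fint_{B_r(x_0)}\big(s_h(2r)-h\big)\dx\leq C(d)\big(s_h(2r)-s_h(r/2)+Hr^2\big)\qquad\text{for }2r<R.
\end{equation}
\end{lemma}

\begin{proof}
The function $h+H|x-x_0|^2/(2d)$ is nonnegative and subharmonic. The first assertion thus follows from the mean value inequality and the Caccioppoli inequality.

For a.e.\ $y\in B_{r/2}(x_0)$, the mean value inequality on $B_{3r/2}(y)$ gives
$$
s_h(2r)-h(y)\geq\fint_{B_{3r/2}(y)}\big(s_h(2r)-h\big)\dx-CHr^2.
$$
The integrand is nonnegative and $B_r(x_0)\subset B_{3r/2}(y)$. Taking the essential infimum in $y$ proves \eqref{weakharnack}.
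\end{proof}

\section{Local \texorpdfstring{$C^{1,1}$}{C1,1} regularity of minimizers}\label{sec:c11}

From now on $u$ is a one-phase minimizer. We set
$$
Z:=\{u=0\},\qquad W:=a(x,\Delta u),\qquad P:=(W-\sigma)_+,\qquad N:=(\sigma-W)_+\chi_{\{u>0\}}.
$$
At this stage $Z$ is only a measurable set. We choose the representative of $\Delta u$ which vanishes on $Z$, so that $W=P=N=0$ there. All three functions belong to $L^1_\loc(\Omega)$.

\subsection{Comparison estimates}

\begin{proposition}\label{prop:sub}
In the sense of distributions in $\Omega$,
$$
\Delta P\geq-|\Delta\sigma|\qquad\text{and}\qquad\Delta N\geq-|\Delta\sigma|\,.
$$
\end{proposition}

\begin{proof}
Fix a ball $B\Subset\Omega$ and $0\leq\zeta\in C^\infty_c(B)$. For a measurable set $E\subset B\setminus Z$, define
$$
g_E:=\Delta\zeta\ \text{ in }E,\qquad g_E:=(\Delta\zeta)_+\ \text{ in }B\setminus E.
$$
Then $g_E\geq\Delta\zeta$. Both perturbations $\psi$ used below satisfy $0\leq\psi\leq\tau\zeta$, where $\tau>0$ is small. Hence they have compact support, and
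\begin{equation}\label{mass}
\Big|\int_B\sigma\Delta\psi\dx\Big|=\Big|\int_B\psi\Delta\sigma\dx\Big|\leq\tau\int_B\zeta|\Delta\sigma|\dx\,.
\end{equation}

\emph{Step 1: raising $u$.} Let $E:=B\cap\{P>0\}$, and put
$$
g:=\tau g_E\ \text{ in }B\setminus Z,\qquad g:=\lambda^*\ \text{ in }B\cap Z.
$$
For small $\tau$ we have $g\geq\tau\Delta\zeta$. Apply Lemma~\ref{lem:double} with $\tau\zeta$ in place of $\zeta$, and with a constant $k>\tau\max\zeta$. Writing $S:=\{\psi>0\}$, we obtain
$$
\Delta\psi=g\chi_S\quad\text{a.e.\ in }B,\qquad g\geq0\quad\text{a.e.\ in }B\setminus S.
$$
The function $u+\psi$ is admissible. On $S\cap Z$ it is positive and has Laplacian $\lambda^*$. By \eqref{expansion} and the equality case in \eqref{tangent},
\begin{align*}
0\leq\F(u+\psi;B)-\F(u;B)
&=\tau\int_{S\setminus Z}Wg_E\dx+\int_{S\cap Z}\sigma\lambda^*\dx+o(\tau)\\
&=\tau\int_{S\setminus Z}(W-\sigma)g_E\dx+\int_B\sigma\Delta\psi\dx+o(\tau).
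\end{align*}
The set $S$ depends on $\tau$, but \eqref{expansion} controls the error uniformly over all subsets of $B$.

Outside $E$ we have $(W-\sigma)g_E\leq0$. On $E\setminus S$ we have $\Delta\zeta=g/\tau\geq0$ a.e. Therefore
$$
\int_{S\setminus Z}(W-\sigma)g_E\dx\leq\int_{S\cap E}P\Delta\zeta\dx\leq\int_BP\Delta\zeta\dx\,.
$$
We use \eqref{mass}, divide by $\tau$, and let $\tau\to0$. This gives $\int P\Delta\zeta\dx\geq-\int\zeta|\Delta\sigma|\dx$.

\emph{Step 2: lowering $u$.} Now let $E:=B\cap\{N>0\}$. Apply Lemma~\ref{lem:double} with $\tau\zeta$ in place of $\zeta$, with $g:=\tau g_E$, and with $k:=u$. Put
$$
S:=\{0<\psi<u\},\qquad D:=\{\psi=u>0\}.
$$
Then $\Delta\psi=\tau g_E\chi_S+\Delta u\,\chi_D$ a.e. The function $u-\psi$ is admissible, and its energy density vanishes a.e.\ on $D$. By \eqref{expansion} and \eqref{tangent},
\begin{align*}
0\leq\F(u-\psi;B)-\F(u;B)
&=-\tau\int_SWg_E\dx-\int_D\big(\varphi(x,|\Delta u|)+\lambda\big)\dx+o(\tau)\\
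&\leq-\tau\int_SWg_E\dx-\int_D\sigma\Delta u\dx+o(\tau)\\
&=\tau\int_S(\sigma-W)g_E\dx-\int_B\sigma\Delta\psi\dx+o(\tau).
\end{align*}
On $S\setminus E$ we have $(\sigma-W)g_E\leq0$. On $E\setminus(S\cup D)$ we have $\psi=0<u$, and so $\Delta\zeta\geq0$ a.e. Consequently
$$
\int_S(\sigma-W)g_E\dx\leq\int_BN\Delta\zeta\dx+\int_DN|\Delta\zeta|\dx\,.
$$
Since $D\subset\{0<u\leq\tau\zeta\}$, the last integral tends to zero with $\tau$. We conclude as in Step 1.
\end{proof}

By Lemma~\ref{lem:sub}, $P$ and $N$ belong to $L^\infty_\loc\cap W^{1,2}_\loc$. We define
\begin{equation}\label{Vf}
V:=\sigma+P-N=\sigma+(W-\sigma)\chi_{\{u>0\}},\qquad f:=b(x,V).
\end{equation}
Then $f\in L^\infty_\loc(\Omega)$, $f=\lambda^*$ on $Z$, and
\begin{equation}\label{equation}
\Delta u=f\chi_{\{u>0\}}=f-\lambda^*\chi_Z\,.
\end{equation}
In particular $u\in W^{2,s}_\loc(\Omega)$ for every $s<\infty$, so $u\in C^1(\Omega)$. Since $u\geq0$, we have $\nabla u=0$ on $Z$.

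The set $\{u>0\}$ is now known to be open. If $\zeta\in C^\infty_c(\{u>0\})$ is supported in a small ball, then $u+\tau\zeta$ is admissible for small $|\tau|$ and has the same positivity set as $u$. By \eqref{expansion} and Weyl's lemma,
\begin{equation}\label{harmonic}
W\ \text{ is harmonic in }\{u>0\}.
\end{equation}

\subsection{Proof of the local \texorpdfstring{$C^{1,1}$}{C1,1} regularity}

Equation \eqref{equation} is of second order, so the blow-up argument of \cite{LSSV} is now available, with quadratic scaling. The next estimate also follows from the Harnack inequality.

\begin{proposition}\label{prop:growth}
Let $0\leq v\leq MR^2$ and $|\Delta v|\leq M$ in $B_R(x_0)$, and let $v(x_0)=0$. Then $\sup_{B_r(x_0)}v\leq C(d)Mr^2$ for all $r\leq R$.
\end{proposition}

\begin{proof}
We may take $x_0=0$ and $R=M=1$. Let $S(k,v):=\sup_{B_{2^{-k}}}v$. By induction on $k$, it suffices to find $C=C(d)$ such that
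$$
S(k+1,v)\leq\max\{C4^{-k},\tfrac14S(k,v)\}\qquad\text{for all }k\geq0.
$$
Suppose that this fails with $C=j$, for functions $v_j$ and integers $k_j$. Set
$$
\tilde v_j(x):=\frac{v_j(2^{-k_j}x)}{S(k_j+1,v_j)}\,.
$$
In $B_1$ we have $0\leq\tilde v_j\leq4$ and $|\Delta\tilde v_j|\leq1/j$. Moreover $\tilde v_j(0)=0$ and $\sup_{B_{1/2}}\tilde v_j=1$. A subsequence converges locally uniformly to a nonnegative harmonic function which vanishes at the origin but not identically. This contradicts the strong minimum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\Omega'\Subset\Omega''\Subset\Omega$ and $R:=\frac14\min\{1,\dist(\Omega',\partial\Omega'')\}$. Let $M$ be a bound for $|\Delta u|$, $|W|$ and $u/R^2$ in $\Omega''$. Since $D^2u=0$ a.e.\ in $Z$, it is enough to estimate $D^2u(x)$ for $x\in\Omega'$ with $u(x)>0$.

Put $\rho:=\min\{\dist(x,Z),R/2\}$. Then $u\leq CM\rho^2$ in $B_\rho(x)$. This is clear if $\rho=R/2$, and otherwise it follows from Proposition~\ref{prop:growth} at a point of $Z$ nearest to $x$. Thus $\tilde u(y):=\rho^{-2}u(x+\rho y)$ is bounded by $CM$ in $B_1$, and
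$$
\Delta\tilde u(y)=b\big(x+\rho y,W(x+\rho y)\big)\qquad\text{in }B_1.
$$
By \eqref{harmonic}, $W(x+\rho\,\cdot)$ has Lipschitz constant at most $CM$ in $B_{1/2}$. Since $b$ is locally H\"older continuous, $\Delta\tilde u$ is bounded in a H\"older space on $B_{1/2}$, uniformly in $x$. The Schauder estimate then bounds $D^2u(x)=D^2\tilde u(0)$ uniformly in $x$.
\end{proof}

\section{Regularity of the free boundary}\label{sec:fb}

Fix a point of $\Gamma$, which we take to be the origin. We write
$$
u_r(x):=\frac{u(rx)}{r^2},\qquad\theta(y,r):=\frac{|Z\cap B_r(y)|}{|B_r|},\qquad\theta(r):=\theta(0,r).
$$
By Theorem~\ref{T1}, every sequence $r_j\to0$ has a subsequence along which $u_{r_j}$ converges in $C^1_\loc(\R^d)$. Such a limit is called a blow-up. It is nonnegative, vanishes at the origin, and has bounded Hessian. In this section the constants may depend on $u$ and on the chosen point.

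\subsection{The Laplacian near a free boundary point}

\begin{lemma}\label{lem:f}\leavevmode
\begin{enumerate}
\item[(i)] In some ball $U$ centered at the origin, $V\geq c_0$ and $f\geq c_0$ a.e., with $c_0>0$. Moreover $f\in W^{1,2}(U)$.
\item[(ii)] There are numbers $f_r\to f_0>0$ and $\omega(r)\to0$, as $r\to0$, such that
$$
\fint_{B_r}|f-f_r|\dx\leq\omega(r)\qquad\text{and}\qquad\int_0^{r_0}\frac{\omega(r)}r\dr<\infty\quad\text{for some }r_0>0.
$$
\item[(iii)] If $\limsup_{r\to0}\theta(r)>0$, then $\esssup_{B_r}|f-\lambda^*(0)|\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_P$ and $s_N$ be as in Lemma~\ref{lem:sub}, with center $0$. They are nondecreasing, so they have limits $P_0,N_0\geq0$ as $r\to0$. By \eqref{weakharnack},
\begin{equation}\label{meanconv}
\fint_{B_r}|P-P_0|+|N-N_0|\dx\to0\,.
\end{equation}
Since $PN=0$, we have $P_0N_0=0$. Since $P=N=0$ on $Z$, \eqref{meanconv} also gives
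\begin{equation}\label{alternative}
(P_0+N_0)\,\theta(r)\to0\,.
\end{equation}
If $\limsup\theta(r)>0$, it follows that $P_0=N_0=0$. This proves (iii), because $b(0,\sigma(0))=\lambda^*(0)$.

Put $V_0:=\sigma(0)+P_0-N_0$ and $f_0:=b(0,V_0)$. By \eqref{meanconv} and the continuity of $b$, we have $\fint_{B_r}|f-f_0|\dx\to0$. We claim that
\begin{equation}\label{positive}
N_0<\sigma(0)\,.
\end{equation}
Suppose not. Then $P_0=0$ and $f_0\leq0$, while $\theta(r)\to0$ by \eqref{alternative}. By \eqref{equation}, $\Delta u_r\to f_0$ in $L^1_\loc$. Every blow-up is therefore superharmonic, nonnegative, and zero at the origin. The strong minimum principle forces it to vanish identically. Hence $f_0=0$ and $u_r\to0$ in $C^1_\loc$.

Take $\eta\in C_c^\infty(B_1;[0,1])$ with $\eta=1$ in $B_{1/2}$. The functions
$$
\Delta\big((1-\eta)u_r\big)=(1-\eta)\Delta u_r-2\nabla\eta\cdot\nabla u_r-u_r\Delta\eta
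$$
are uniformly bounded in $B_1$ and tend to zero in measure. We compare $u$ with $(1-\eta(\cdot/r))u$ in $B_r$ and divide by $r^d$. This gives
$$
\lambda(1-\theta(r))|B_1|\leq\lambda|B_1\setminus B_{1/2}|+o(1),
$$
which is false for small $r$. So \eqref{positive} holds.

Now $V\geq\sigma-s_N(r)$ a.e.\ in $B_r$, and \eqref{positive} shows that $V$ is bounded below by a positive constant near the origin. In particular $V_0>0$ and $f_0>0$. Since $b$ is smooth in $\Omega\times(0,\infty)$ and $V\in L^\infty_\loc\cap W^{1,2}_\loc$, assertion (i) follows.

For (ii), let $f_r:=b\big(0,\sigma(0)+s_P(2r)-s_N(2r)\big)$. The function $b$ is Lipschitz on the range of values involved. Hence \eqref{weakharnack} gives the first estimate with
$$
\omega(r):=C\big(r+s_P(2r)-s_P(r/2)+s_N(2r)-s_N(r/2)\big).
$$
For a nonnegative nondecreasing function $s$, telescoping gives
$$
\int_0^{r_0}\big(s(2r)-s(r/2)\big)\frac{\mathrm{d}r}r\leq s(2r_0)\log4\,.
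$$
This proves the second estimate.
\end{proof}

\subsection{Regular points}

\begin{proposition}\label{prop:reg}
If $\limsup_{r\to0}\theta(r)>0$, then alternative {\rm(i)} of Theorem~\ref{T2} holds at the origin.
\end{proposition}

\begin{proof}
Choose $\delta\in(0,\frac12)$ with $\limsup_{r\to0}\theta(r)>\delta$.

\emph{Step 1: thickness propagates.} This step adapts an argument from the classical obstacle problem \cite{C98,Bl}. We claim that there is $r_1>0$ such that
\begin{equation}\label{propagate}
\theta(y,r)\geq\delta\ \Longrightarrow\ \theta(y,r/2)\geq\delta\qquad\text{for all }y\in\Gamma\cap B_{r_1},\ r\leq r_1.
\end{equation}
Otherwise \eqref{propagate} fails along sequences $y_j\to0$ and $\rho_j\to0$. Up to a subsequence,
$$
v_j(x):=\frac{u(y_j+\rho_jx)}{\lambda^*(0)\rho_j^2}\to v(x)\qquad\text{in }C^1_\loc(\R^d),
$$
where $v\geq0$ has bounded Hessian and $v(0)=0$.

By Lemma~\ref{lem:f}(iii), $\Delta v_j=(1+o(1))\chi_{\{v_j>0\}}$ locally uniformly. Hence $\Delta v=1$ in $\{v>0\}$, and so $\Delta v=\chi_{\{v>0\}}$ a.e. The weak convergence of the Laplacians then gives $\chi_{\{v_j>0\}}\rightharpoonup\chi_{\{v>0\}}$. For $K:=\{v=0\}$ we obtain
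$$
|2K\cap B_1|=2^d|K\cap B_{1/2}|\leq\delta|B_1|\leq|K\cap B_1|\,.
$$
By Theorem~\ref{obstacle}(i), $K$ is convex. It contains the origin, so $K\subset2K$. Therefore $K\cap B_1$ and $2K\cap B_1$ agree up to a null set, and both have measure $\delta|B_1|$. Dilating repeatedly, we find that $|K\cap B_{2^{-i}}|=\delta|B_{2^{-i}}|$ for all $i\geq0$. In particular $0\in\partial\{v>0\}$. By Theorem~\ref{obstacle}(ii), $K$ has density $\frac12$ at the origin. This contradicts $\delta<\frac12$ and proves \eqref{propagate}.

\emph{Step 2: $f$ is H\"older continuous.} Choose a small $r_2\leq r_1$ with $\theta(r_2)>\delta$. Then $\theta(y,r_2)\geq\delta$ for all $y$ close to the origin. For such $y\in\Gamma$, \eqref{propagate} gives
$$
\theta(y,r)\geq2^{-d}\delta\qquad\text{for all }r\leq r_2.
$$
Apply \eqref{weakharnack} with center $y$ to $h=P$ and to $h=N$. Since $h=0$ on $Z$, the left-hand side is at least $2^{-d}\delta\,s_h(2r)$. Thus
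$$
s_h(r/2)\leq(1-c)\,s_h(2r)+Cr^2\qquad\text{for }r\leq r_2.
$$
By iteration, $s_h(r)\leq Cr^\alpha$ for some $\alpha\in(0,1)$, uniformly in $y$. Near the origin, in $\{u>0\}$, we therefore have
$$
|W-\sigma|\leq C\dist(\cdot,\Gamma)^\alpha\qquad\text{and}\qquad|\nabla W|\leq C\dist(\cdot,\Gamma)^{\alpha-1},
$$
where the second bound follows from the first and \eqref{harmonic}. By \eqref{Vf}, $V$ and $f$ are H\"older continuous near the origin, with $V=\sigma$ and $f=\lambda^*$ on $\Gamma$.

\emph{Step 3: smoothness.} Theorem~\ref{obstacle}(ii) now applies to \eqref{equation}. It identifies the limit of $u_r$ and shows that $\{u>0\}$ is a $C^{1,\beta}$ domain near the origin.

Suppose that this domain is $C^{k,\beta}$ near the origin, with $k\geq1$. The harmonic function $W$ has the smooth boundary values $\sigma$. By boundary Schauder theory (\cite[Chapters 6 and 8]{GT}), it is $C^{k,\beta}$ up to $\Gamma$. So is $f=b(x,W)$, and we may extend it across $\Gamma$ with the same regularity. The derivatives $\partial_iu$ vanish on $\Gamma$ and solve $\Delta\partial_iu=\partial_if$, so $u$ is $C^{k+1,\beta}$ up to $\Gamma$. Theorem~\ref{obstacle}(iii) then shows that $\Gamma$ is $C^{k+1,\beta}$. Induction on $k$ completes the proof.
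\end{proof}

\subsection{Singular points}

Here we know only the mean oscillation bound of Lemma~\ref{lem:f}(ii) for $f$. To obtain uniqueness of the blow-up we follow the averaged Hessian across scales, in the spirit of \cite{ASW,ALS}.

\begin{proposition}\label{prop:sing}
If $\theta(r)\to0$ as $r\to0$, then $u_r\to\frac12Ax\cdot x$ in $C^1_\loc(\R^d)$, where $A\geq0$ and $\tr A=f_0>0$.
\end{proposition}

\begin{proof}
By \eqref{equation} and Lemma~\ref{lem:f}(ii), every blow-up has Laplacian $f_0$. Its second derivatives are then bounded and harmonic, hence constant. So every blow-up has the form $\frac12Ax\cdot x$, with $A\geq0$ and $\tr A=f_0$. It remains to show that $A$ does not depend on the sequence of radii.

Let $\varrho\in C_c^\infty(B_1)$ be radial, nonnegative, positive on $\overline{B_{1/2}}$, and of integral one. Set
$$
\varrho_r(y):=r^{-d}\varrho(y/r),\qquad Q(r):=\int\varrho_r\,D^2u\dy\,.
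$$
The matrices $Q(r)$ are bounded, and $Q(r_j)\to A$ whenever $u_{r_j}\to\frac12Ax\cdot x$. By compactness,
$$
\tr Q(r)\to f_0\qquad\text{and}\qquad\sup_{y\in B_r}|\nabla u(y)-Q(r)y|=o(r).
$$
Since $\nabla u=0$ on $Z$, this gives
\begin{equation}\label{kernel}
\sup_{y\in Z\cap B_r}|Q(r)y|=o(r).
\end{equation}

As $\varrho$ is radial, there is $\kappa_r\in C_c^\infty(B_r)$ with $\nabla\kappa_r=y\varrho_r$. It satisfies
$$
r\partial_r\varrho_r=-\Delta\kappa_r,\qquad D^2\kappa_r=\varrho_rI+y\otimes\nabla\varrho_r,\qquad|D^2\kappa_r|\leq Cr^{-d},\qquad\int D^2\kappa_r\dy=0.
$$
Integrating by parts, and using \eqref{equation} and Lemma~\ref{lem:f}(ii), we get
\begin{equation}\label{drift}
rQ'(r)=-\int\Delta\kappa_r\,D^2u\dy=-\int D^2\kappa_r\,\Delta u\dy=\int_Z\lambda^*D^2\kappa_r\dy+O(\omega(r)).
\end{equation}
We take the scalar product with $Q(r)$ and use \eqref{kernel}. For small $r$,
\begin{align*}
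\frac r2\frac{\mathrm d}{\mathrm dr}|Q|^2
&=\int_Z\lambda^*\big(\varrho_r\tr Q+Qy\cdot\nabla\varrho_r\big)\dy+O(\omega(r))\\
&\geq c\,\theta(r/2)-o(1)\,\theta(r)-C\omega(r).
\end{align*}
Decrease $r_0$ so that the factor $o(1)$ is at most $c/2$ for $r\leq r_0$. Integrate against $\mathrm dr/r$ over $(\rho,r_0)$, and note that
$$
\int_\rho^{r_0}\theta(r/2)\frac{\mathrm dr}r\geq\int_\rho^{r_0}\theta(r)\frac{\mathrm dr}r-\log2\,.
$$
Since $Q$ is bounded, letting $\rho\to0$ gives
$$
\int_0^{r_0}\frac{\theta(r)}r\dr<\infty\,.
$$
Finally, \eqref{drift} implies $|Q'(r)|\leq C(\theta(r)+\omega(r))/r$. Thus $Q'$ is integrable near zero, and $Q(r)$ has a limit. All blow-ups therefore coincide.
\end{proof}

\subsection{Proof of the free boundary regularity}

We first estimate the size of $\Gamma$. The argument is Caffarelli's \cite{C81}; Lemma~\ref{lem:f}(i) provides exactly the hypotheses that it needs.

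\begin{proposition}\label{prop:measure}
The set $\Gamma$ has finite $\mathcal H^{d-1}$ measure in a neighborhood of the origin.
\end{proposition}

\begin{proof}
Let $U=B_{4R}\Subset\Omega$ be as in Lemma~\ref{lem:f}(i). Take $\eta\in C_c^\infty(U;[0,1])$ with $\eta=1$ in $B_{2R}$, and let $T_\varepsilon$ denote truncation at the levels $\pm\varepsilon$.

For $0<\tau<\varepsilon$, the function $\eta\,(T_\varepsilon-T_\tau)(\partial_iu)$ is Lipschitz and bounded by $\varepsilon$. It has compact support in $U\cap\{u>0\}$, where $\Delta\partial_iu=\partial_if$. Testing this equation with it, we find
$$
\int_{\{\tau<|\partial_iu|<\varepsilon\}}\eta|\nabla\partial_iu|^2\dx\leq\varepsilon\int_U|\nabla\eta||D^2u|+|\nabla f|\dx\leq C\varepsilon\,.
$$
Let $\tau\to0$, recall that $\nabla\partial_iu=0$ a.e.\ in $\{\partial_iu=0\}$, and sum over $i$. Since $|D^2u|^2\geq c_0^2/d$ in $U\cap\{u>0\}$, we get
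\begin{equation}\label{strip}
\big|B_{2R}\cap\{u>0,\ |\nabla u|<\varepsilon\}\big|\leq C\varepsilon\,.
\end{equation}

Now let $y\in\Gamma\cap B_R$ and $\rho<R$. For $z$ near $y$ with $u(z)>0$, apply the maximum principle to $u-c_0|x-z|^2/(2d)$ in $\{u>0\}\cap B_{\rho/2}(z)$. Letting $z\to y$ gives $\sup_{B_{\rho/2}(y)}u\geq c\rho^2$. By Theorem~\ref{T1}, $|\nabla u|\leq C\rho$ in $B_\rho(y)$. Hence $|B_\rho(y)\cap\{u>0\}|\geq c\rho^d$.

By \eqref{strip} with $\varepsilon=C\rho$, a $2\rho$-separated subset of $\Gamma\cap B_R$ therefore has at most $C\rho^{1-d}$ points. It follows that $\mathcal H^{d-1}(\Gamma\cap B_R)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The origin was an arbitrary point of $\Gamma$. Propositions~\ref{prop:reg}, \ref{prop:sing} and \ref{prop:measure} thus prove all assertions except the last one.

Let $\Sigma_k$ be the set of points of type (ii) with $\dim\ker A=k$. If $x\in\Sigma_k$, then \eqref{kernel} and the convergence $Q(r)\to A$ give
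$$
\dist(y-x,\ker A)=o(|y-x|)\qquad\text{as }y\to x,\ y\in Z.
$$
Let $\Pi$ range over a countable dense family of $k$-dimensional subspaces, and let $j\in\mathbb N$. Denote by $E_{\Pi,j}$ the set of $x\in\Sigma_k$ such that
$$
\dist(y-x,\Pi)\leq\tfrac12|y-x|\qquad\text{for all }y\in Z\cap B_{1/j}(x).
$$
These sets cover $\Sigma_k$. Every subset of $E_{\Pi,j}$ of diameter less than $1/j$ lies in a Lipschitz graph over $\Pi$, which proves the claim.
\end{proof}

\begin{remark}[Sharpness]\label{sharp}
Let $\varphi$ be autonomous, so that $\lambda^*$ and $\sigma$ are constants. Then every nonnegative solution of $\Delta u=\lambda^*\chi_{\{u>0\}}$ is a one-phase minimizer. Indeed, by \eqref{tangent}, any competitor $v$ in a ball $B$ satisfies
$$
\F(v;B)\geq\sigma\int_B\Delta v\dx=\sigma\int_B\Delta u\dx=\F(u;B).
$$
For other results on global minimizers of the two-sided problem, see \cite{GM26}.

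The minimizer $\frac12\lambda^*(x_1)_+^2$ shows that $C^{1,1}$ cannot be replaced by $C^2$ in Theorem~\ref{T1}. The minimizers $\frac{\lambda^*}{2(d-k)}(x_1^2+\dots+x_{d-k}^2)$ show that $\Sigma_k$ can be a $k$-dimensional plane, for each $k\leq d-1$. More generally, every singularity of the classical obstacle problem with constant right-hand side occurs for \eqref{model}.
\end{remark}

\appendix
\section{}\label{sec:app}

We prove Lemma~\ref{lem:double} by the bounded penalization method of Lewy and Stampacchia \cite{LS}.

We use the following maximum principle. If $z\in W^{2,p}(B)$ has nonpositive trace and $\Delta z\geq0$ a.e.\ in $\{z>0\}$, then $z\leq0$. Indeed, by Kato's inequality, $z_+\in W^{1,p}_0(B)$ is subharmonic.

\begin{proof}[Proof of Lemma~\ref{lem:double}]
For $\varepsilon>0$ let $H_\varepsilon(s):=\min\{1,s_+/\varepsilon\}$, and consider the equation
\begin{equation}\label{penal}
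\Delta\psi_\varepsilon=g-g_+H_\varepsilon(-\psi_\varepsilon)+(\Delta k-g)_+H_\varepsilon(\psi_\varepsilon-k)\qquad\text{in }B.
\end{equation}
The right-hand side is continuous in $\psi_\varepsilon$, and is bounded by $3|g|+|\Delta k|\in L^p(B)$. The Calder\'on--Zygmund estimate and Schauder's fixed point theorem in $L^p(B)$ give a solution $\psi_\varepsilon\in W^{2,p}(B)\cap W^{1,p}_0(B)$. It is bounded in $W^{2,p}(B)$ uniformly in $\varepsilon$.

Since $k\geq0$ and $\zeta\geq0$, equation \eqref{penal} gives, almost everywhere,
\begin{align*}
\Delta\psi_\varepsilon&=g-g_+\leq0&&\text{in }\{\psi_\varepsilon<-\varepsilon\},\\
\Delta\psi_\varepsilon&=g+(\Delta k-g)_+\geq\Delta k&&\text{in }\{\psi_\varepsilon>k+\varepsilon\},\\
\Delta\psi_\varepsilon&\geq g\geq\Delta\zeta&&\text{in }\{\psi_\varepsilon>\zeta\}.
\end{align*}
The maximum principle yields $-\varepsilon\leq\psi_\varepsilon\leq\min\{k+\varepsilon,\zeta\}$. Along a sequence $\varepsilon\to0$, the functions $\psi_\varepsilon$ converge weakly in $W^{2,p}(B)$ and a.e.\ to a function $\psi$ with $0\leq\psi\leq\min\{k,\zeta\}$.

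On $\{\psi<k\}$, the last term of \eqref{penal} tends to zero a.e., and hence in $L^p$. So $\Delta\psi\leq g$ a.e.\ on this set. On $\{0<\psi<k\}$ both penalty terms tend to zero, and so $\Delta\psi=g$ there. Finally, $0=\Delta\psi\leq g$ a.e.\ in $\{\psi=0<k\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{ALS} J.~Andersson, E.~Lindgren and H.~Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. 66 (2013), 245--262.

\bibitem{ASW} J.~Andersson, H.~Shahgholian and G.~S. Weiss, \emph{Uniform regularity close to cross singularities in an unstable free boundary problem}, Comm. Math. Phys. 296 (2010), 251--270.

\bibitem{BFS} M.~Bayrami, M.~Fotouhi and H.~Shahgholian, \emph{Lipschitz regularity of a weakly coupled vectorial almost-minimizers for the $p$-Laplacian}, J. Differential Equations 412 (2024).

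\bibitem{Bl} I.~Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}, Indiana Univ. Math. J. 50 (2001), 1077--1112.

\bibitem{C77} L.~A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. 139 (1977), 155--184.

\bibitem{C81} L.~A. Caffarelli, \emph{A remark on the Hausdorff measure of a free boundary, and the convergence of coincidence sets}, Boll. Un. Mat. Ital. A (5) 18 (1981), 109--113.

\bibitem{C98} L.~A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{CF} L.~A. Caffarelli and A.~Friedman, \emph{The obstacle problem for the biharmonic operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 6 (1979), 151--184.

\bibitem{DHN} G.~De Philippis, J.~Hirsch and M.~Nahon, \emph{Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems}, arXiv:2609.12180.

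\bibitem{DJ} D.~De Silva and D.~Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009), 1--21.

\bibitem{DKV} S.~Dipierro, A.~Karakhanyan and E.~Valdinoci, \emph{A free boundary problem driven by the biharmonic operator}, Pure Appl. Anal. 2 (2020), 875--942.

\bibitem{FGS} M.~Focardi, M.~S. Gelli and E.~Spadaro, \emph{Monotonicity formulas for obstacle problems with Lipschitz coefficients}, Calc. Var. Partial Differential Equations 54 (2015), 1547--1573.

\bibitem{Fr} J.~Frehse, \emph{On the regularity of the solution of the biharmonic variational inequality}, Manuscripta Math. 9 (1973), 91--103.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{GM24} H.-Ch. Grunau and M.~M\"uller, \emph{A biharmonic analogue of the Alt--Caffarelli problem}, Math. Ann. 390 (2024); arXiv:2303.17438.

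\bibitem{GM26} H.-Ch. Grunau and M.~M\"uller, \emph{Global minimizers for a two-sided biharmonic Alt--Caffarelli problem}, arXiv:2601.10297.

\bibitem{GS} B.~Gustafsson and M.~Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994), 1221--1245.

\bibitem{HO} P.~H\"ast\"o and J.~Ok, \emph{Maximal regularity for local minimizers of non-autonomous functionals}, J. Eur. Math. Soc. 24 (2022), 1285--1334.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{LN} J.~Lamboley and M.~Nahon, \emph{Boundary regularity of a fourth order Alt--Caffarelli problem and applications to the minimization of the critical buckling load}, arXiv:2512.18626.

\bibitem{LSSV} C.~Leone, G.~Scilla, F.~Solombrino and A.~Verde, \emph{Lipschitz regularity of almost-minimizers in one-phase problems with generalized Orlicz growth}, arXiv preprint, August 2025.

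\bibitem{LS} H.~Lewy and G.~Stampacchia, \emph{On the regularity of the solution of a variational inequality}, Comm. Pure Appl. Math. 22 (1969), 153--188.

\bibitem{MW} S.~Mart\'inez and N.~Wolanski, \emph{A minimum problem with free boundary in Orlicz spaces}, Adv. Math. 218 (2008), 1914--1971.

\bibitem{Mu} M.~M\"uller, \emph{The biharmonic Alt--Caffarelli problem in 2D}, Ann. Mat. Pura Appl. 201 (2022); arXiv:2001.04914.

\end{thebibliography}

\end{document}
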